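\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{A short proof of the transformation formulas\\ in Quantum Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Belkale's formulas for the action of the center of $G$ on the
Gromov-Witten numbers of $G/P$. The change of Schubert conditions and the change of degree
are both read off from the leading terms of one identity.
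\end{abstract}

\section{Introduction}

Given conjugacy classes in a simple, simply connected compact group, one may ask whether they
contain elements with product $1$. The answer is a system of inequalities indexed by
Gromov-Witten numbers of the spaces $G/P$, where $G$ is the complexified group
\cite{AW,Be1,TW}. The question is unchanged when the classes are multiplied by central elements
$c_1,\dots,c_s$ with product $1$. Belkale \cite{Be} proved that the Gromov-Witten numbers share
this symmetry: for every parabolic subgroup $P$,
$$
\langle X_{u_1},\dots,X_{u_s}\rangle_Z=
\langle X_{w_{c_1}u_1},\dots,X_{w_{c_s}u_s}\rangle_{Z'},
\qquad Z'=Z-\sum_{i}u_i^{-1}x_{c_i}.
$$
Here $x_c$ is the vertex of the fundamental alcove $C$ which represents $c$, and $w_c$ is the
Weyl group element with $w_c(C-x_c)=C$. The rest of the notation is in Sections 2 and 3.
Our aim is a simpler proof of this formula, for all $G$, $P$ and $s$.

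The formula was found for Grassmannians by Agnihotri and Woodward \cite{AW}, and for complete
flags in type $A$ by Postnikov \cite{Po}. We know of two approaches to the general case.
Belkale replaces a curve $f(z)$ by $z^{x_c}f(z)$, an algebraic counterpart of Seidel's
construction \cite{Se}. He positions the flags by a transversality lemma for parabolic subgroups
attached to $c$, finds the new Schubert conditions by a case analysis of root subgroups, and
finds the new degree by a separate computation with line bundles. His new flags are not shown to
be general, so a codimension formula is used to obtain an inequality, which is then applied in
both directions. Chaput, Manivel and Perrin \cite{CMP,CP} derive an equivariant form of the
three point formula from Peterson's comparison with the affine Grassmannian, a theorem of Lam
and Shimozono (see also \cite{Ch}). Ikeda, Kouno and Naito \cite{IKN} follow this second route
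in quantum $K$-theory.

We keep Belkale's twist of curves and replace the analysis of it. Write $f$ in homogeneous
coordinates as a polynomial $F$, take $a$ in the {\em open} alcove, and consider the path
$t^aF(t)$, $0<t<\infty$. Its leading terms at the two ends display the Schubert cell of $f(0)$,
the opposite Schubert cell of $f(\infty)$, and the degree of $f$. Now
$$
t^{\,a-x_c}\,\bigl(t^{x_c}F(t)\bigr)=t^aF(t),
$$
and $w_c$ carries $a-x_c$ back into the alcove. So a curve and its twist have the same path, up
to $w_c$ and a scalar power of $t$, and comparing leading terms gives the formula. The result is
a bijection between the curves counted on the two sides. None of the auxiliary steps above is
needed, nor are stable maps or the associativity of the quantum product. Beyond textbook facts
on $G/P$ and its space of maps, we use only Kleiman's theorem on general translates.

The limit computation behind the leading terms has known relatives. For constant curves it is
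the description of Schubert cells as Bia\l ynicki-Birula cells. Conjugation by $t^a$ is how
Boalch \cite{Boa} describes parahoric subgroups, and it underlies the passage from parabolic to
equivariant bundles in \cite{TW}; the difference of our two exponents is a parabolic degree.
Lemma 1 is classical \cite{Bou}, and the use of opposite Borel subgroups as a general pair in
Lemma 2 is standard (see \cite{FW}). We prove both. Our contribution is the observation that the
path $t^aF(t)$ settles positions and degrees at once (Lemmas 3 and 4).

The proof is complete at the end of Section 4. In Section 5 we recover the product formula of
\cite{CMP} in its non-equivariant form, and note that the bijection also proves an identity of
curve neighborhoods conjectured in \cite{BCP}.

\section{Some Lie theory}

\subsection{Notation}

Let $G$ be a complex algebraic group, simple and simply connected. Fix opposite Borel subgroups
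$B,B^-$, and let $\frh$ be the Lie algebra of $T=B\cap B^-$. Write $R\supset R^+$ for the roots
and the roots of $B$, and $W$ for the Weyl group. Its longest element is $w_0$, and
$\dot w\in N(T)$ denotes a representative of $w\in W$. Let $Q^\vee\subset\frh$ be the coroot
lattice and $\frh_\RR$ its real span, and put
\begin{align*}
\Pi^\vee&=\{x\in\frh_\RR:\ \alpha(x)\in\ZZ\text{ for all }\alpha\in R\},\\
C&=\{a\in\frh_\RR:\ 0<\alpha(a)<1\text{ for all }\alpha\in R^+\}.
\end{align*}
The {\em alcoves} are the components of the complement in $\frh_\RR$ of the hyperplanes
$\alpha=k$, for $\alpha\in R$ and $k\in\ZZ$. One of them is $C$. We use two standard facts
\cite{Bou}.
\begin{enumerate}
\item The map $x\mapsto\exp(2\pi ix)$ identifies $\Pi^\vee/Q^\vee$ with the center of $G$.
In particular $W$ acts trivially on this quotient.
\item The group $W\ltimes Q^\vee$ acts simply transitively on the alcoves.
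\end{enumerate}
For $a\in\frh_\RR$ put $z^a=\exp(a\log z)$. When $z=t>0$ we always take the real logarithm.
Thus $t^a$ multiplies a vector of weight $\mu$ by $t^{\mu(a)}$.

\subsection{The center and the fundamental alcove}

\begin{lem}
For each central $c$ there is a unique pair $(w_c,x_c)\in W\times\Pi^\vee$ such that
$\exp(2\pi ix_c)=c$ and the map $\sigma_c(a)=w_c(a-x_c)$ takes $C$ onto $C$. Moreover
\begin{align}
w_{cc'}&=w_cw_{c'}, & x_{cc'}&=x_{c'}+w_{c'}^{-1}x_c,\label{prod}\\
w_{c^{-1}}&=w_0w_cw_0, & x_{c^{-1}}&=-w_0x_c.\label{inv}
\end{align}
\end{lem}

\begin{proof}
Choose $y\in\Pi^\vee$ with $\exp(2\pi iy)=c$. Then $C-y$ is an alcove, so exactly one map
$a\mapsto w(a-y')$ with $w\in W$, $y'\in Q^\vee$ takes it onto $C$. This is the first assertion,
with $x_c=y+y'$. By uniqueness, $\sigma_{cc'}=\sigma_c\sigma_{c'}$, which is (\ref{prod}).
Since $-w_0$ preserves $C$, uniqueness also gives $\sigma_{c^{-1}}=(-w_0)\sigma_c(-w_0)$, which
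is (\ref{inv}).
\end{proof}

The point $x_c=\sigma_c^{-1}(0)$ lies in $\overline C$, so $x_c$ and $w_c$ are the elements
attached to $c$ in \cite{Be}.

\section{Geometric preliminaries on $G/P$}

\subsection{Cells and degrees}

Let $P\supset B$ be a parabolic subgroup, with Weyl group $W_P$. The cells $\Lambda_u=BuP/P$,
for $u\in W/W_P$, partition $G/P$. So do the opposite cells
$\Lambda^v=B^-vP/P=\dot w_0\Lambda_{w_0v}$. Their closures are denoted $X_u$ and $X^v$.

The lattice $WL_P$ of weights fixed by $W_P$ is the Picard group of $G/P$, and
$H_2(G/P,\ZZ)=\Hom(WL_P,\ZZ)$. We regard $y\in Q^\vee$ as the homology class
$\lambda\mapsto\lambda(y)$. Ample weights generate $WL_P$, so a homology class is determined by
its values on them.

An ample weight $\lambda$ embeds $G/P$ in $\PP(V)$, where $V$ is the irreducible representation
of highest weight $\lambda$. The point $uP$ becomes the line through a vector $e_u$ of weight
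$u\lambda$. A morphism $f:\PP^1\to G/P$ is then given by a polynomial $F:\CC\to V$ without
zeros, unique up to a scalar. We call $F$ a {\em lift} of $f$. If $f$ has class $Z$, then $F$
has degree $Z(\lambda)$.

\subsection{Gromov-Witten invariants}

The morphisms $\PP^1\to G/P$ of class $Z$ form a smooth variety $M_Z$ of pure dimension,
possibly empty \cite{FP}. Fix distinct points $p_1,\dots,p_s\in\PP^1$, with $s\geq2$.
Throughout, the ``number'' of elements of an infinite set is taken to be $0$.

\begin{defi}
The invariant $\langle X_{u_1},\dots,X_{u_s}\rangle_Z$ is the number of $f\in M_Z$ with
$f(p_i)\in g_iX_{u_i}$ for all $i$, where $(g_1,\dots,g_s)\in G^s$ is general.
\end{defi}

We need the dimension statement in Kleiman's theorem \cite[Theorem 2]{Kl}. Suppose that a
connected algebraic group acts transitively on a variety $Y$, that $Y'\subset Y$ is irreducible
and locally closed, and that $M\to Y$ is a morphism with $M$ of pure dimension. Then the
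preimage of a general translate of $Y'$ is empty or has pure dimension $\dim M-\codim Y'$.

Choose the coordinate on $\PP^1$ so that $p_1=0$ and $p_2=\infty$, and put
$$
M_Z(u,v)=\{f\in M_Z:\ f(0)\in\Lambda_u,\ f(\infty)\in\Lambda^v\}.
$$

\begin{lem}
For general $(g_3,\dots,g_s)\in G^{s-2}$, the invariant
$\langle X_{u_1},\dots,X_{u_s}\rangle_Z$ is the number of $f\in M_Z(u_1,w_0u_2)$ with
$f(p_i)\in g_i\Lambda_{u_i}$ for all $i\geq3$.
\end{lem}

\begin{proof}
For $g\in G^s$ let $n(g)$ be the number of $f\in M_Z$ with $f(p_i)\in g_i\Lambda_{u_i}$ for all
$i$. Take $g$ general and apply Kleiman's theorem to the evaluation map $M_Z\to(G/P)^s$. If
$\dim M_Z>\sum\codim X_{u_i}$, the sets counted by $n(g)$ and by the invariant are empty or
infinite, and both numbers are $0$. Otherwise the smaller products of cells in $\prod X_{u_i}$
contribute no maps, and the two sets coincide. So $n(g)$ equals the invariant on a dense open
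set $U\subset G^s$.

The substitutions $g_i\mapsto hg_ib_i$, with $h\in G$ and $b_i\in B$, do not change $n(g)$. We
may therefore enlarge $U$ to an open set stable under them. Since $B\dot w_0B$ is dense in $G$,
some point of $U$ has $g_1^{-1}g_2\in B\dot w_0B$. Hence $U$ meets
$\{(1,\dot w_0)\}\times G^{s-2}$, necessarily in a dense open subset. Finally,
$\dot w_0\Lambda_{u_2}=\Lambda^{w_0u_2}$.
\end{proof}

\section{The transformation formula}

\begin{thm}[Belkale]
Suppose that $c_1,c_2$ are central and $c_1c_2=1$. For all $u_1,\dots,u_s\in W$ and all
$Z\in H_2(G/P,\ZZ)$,
$$
\langle X_{u_1},X_{u_2},X_{u_3},\dots,X_{u_s}\rangle_Z=
\langle X_{w_{c_1}u_1},X_{w_{c_2}u_2},X_{u_3},\dots,X_{u_s}\rangle_{Z'},
$$
where $Z'=Z-u_1^{-1}x_{c_1}-u_2^{-1}x_{c_2}$.
\end{thm}

The expression for $Z'$ in \cite{Be} has the further term $x_{c_1}+w_{c_2}x_{c_2}$, which is
zero by (\ref{prod}).

We first find the leading terms of the path attached to a curve. For a $V$-valued function,
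write $A(t)\sim t^re$ if $t^{-r}A(t)$ tends to a nonzero multiple of the vector $e\neq0$. Then
$A$ determines both the real number $r$ and the line $\CC e$.

\begin{lem}
Let $\lambda$ be ample, let $F$ be a lift of $f\in M_Z(u,v)$, and let $a\in C$. For real $t>0$,
\begin{align*}
t^aF(t)&\sim t^{\lambda(u^{-1}a)}\,e_u &&\text{as }t\to0,\\
t^aF(t)&\sim t^{Z(\lambda)+\lambda(v^{-1}a)}\,e_v &&\text{as }t\to\infty.
\end{align*}
\end{lem}

\begin{proof}
Write $f(0)=\exp(\eta)uP$ with $\eta\in\bigoplus_{\alpha\in R^+}\frg_\alpha$. The map
$\frg\to G/P$, $\xi\mapsto\exp(\xi)f(0)$, is a submersion at $0$. So near $z=0$ we have
$$
F(z)=h(z)\exp(\xi(z))\exp(\eta)\,e_u,
$$
with $\xi$ holomorphic, $\xi(0)=0$, and $h$ a holomorphic scalar function, $h(0)\neq0$. Therefore
$$
t^aF(t)=t^{\lambda(u^{-1}a)}\,h(t)\,
\exp\bigl(\Ad(t^a)\xi(t)\bigr)\exp\bigl(\Ad(t^a)\eta\bigr)\,e_u.
$$
Let $t\to0$. Then $\Ad(t^a)\eta\to0$, because $\alpha(a)>0$ for every positive root. Also
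$\Ad(t^a)\xi(t)\to0$, because $\xi(t)=O(t)$ and $\alpha(a)>-1$ for every root. This proves the
first formula. For the second, apply the same argument to the lift $z^{Z(\lambda)}F(1/z)$ of
$f(1/z)$, with $B^-$ and $-a$ in place of $B$ and $a$.
\end{proof}

Let $c$ be central, and write $w=w_c$, $x=x_c$. Following \cite{Be}, twist a morphism
$f:\PP^1\to G/P$ by setting
$$
(\Phi f)(z)=\dot w\,z^x f(z),\qquad z\in\CC^*.
$$
As $x$ is a cocharacter of the adjoint group, this is a morphism $\CC^*\to G/P$. It extends
uniquely to $\PP^1$ because $G/P$ is projective. The operation $\Phi$ is a bijection of the set
of all morphisms $\PP^1\to G/P$; its inverse is multiplication by $z^{-x}\dot w^{-1}$.

\begin{lem}
The twist $\Phi$ maps $M_Z(u,v)$ bijectively onto $M_{Z'}(wu,wv)$, where
$Z'=Z-u^{-1}x+v^{-1}x$.
\end{lem}

\begin{proof}
Let $f\in M_Z(u,v)$, and define $Z'',u',v'$ by $\Phi f\in M_{Z''}(u',v')$. Fix an ample
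$\lambda$ and a lift $F$ of $f$. The values of the weights of $V$ on $x$ are congruent modulo
$\ZZ$. Hence $\dot wz^xF(z)=z^mF'(z)$ for some real $m$ and some polynomial $F'$ with
$F'(0)\neq0$. This $F'$ has no zeros, so it is a lift of $\Phi f$.

Choose $a\in C$. Then $a'=w(a-x)$ also lies in $C$, and $t^{a'}\dot w=\dot w\,t^{a-x}$. So
$$
t^m\,t^{a'}F'(t)=\dot w\,t^aF(t).
$$
Apply Lemma 3 to both sides. The leading vectors at $0$ and at $\infty$ give $u'=wu$ and $v'=wv$
in $W/W_P$. The exponents then give
\begin{align*}
m+\lambda(u^{-1}(a-x))&=\lambda(u^{-1}a),\\
m+Z''(\lambda)+\lambda(v^{-1}(a-x))&=Z(\lambda)+\lambda(v^{-1}a).
\end{align*}
Thus $m=\lambda(u^{-1}x)$ and $Z''(\lambda)=Z'(\lambda)$. As $\lambda$ was any ample weight,
$Z''=Z'$.

We have shown that $\Phi(M_Z(u,v))\subset M_{Z'}(wu,wv)$. The sets $M_Z(u,v)$ partition the set
of all morphisms, the map $(Z,u,v)\mapsto(Z',wu,wv)$ on indices is injective, and $\Phi$ is
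bijective. So each inclusion is an equality.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $c=c_1$, $u=u_1$ and $v=w_0u_2$ in Lemma 4. By (\ref{inv}), $wv=w_0w_{c_2}u_2$ and
$v^{-1}x=-u_2^{-1}x_{c_2}$. So $\Phi$ is a bijection
$$
M_Z(u_1,\,w_0u_2)\longrightarrow M_{Z'}(w_{c_1}u_1,\,w_0w_{c_2}u_2),
$$
with $Z'$ as in the theorem. For $i\geq3$ we have $(\Phi f)(p_i)=k_if(p_i)$, where
$k_i=\dot w\,p_i^{\,x}$ (any determination) does not depend on $f$. Hence
$f(p_i)\in g_i\Lambda_{u_i}$ if and only if $(\Phi f)(p_i)\in k_ig_i\Lambda_{u_i}$. Translation
by $(k_i)$ is an automorphism of the variety $G^{s-2}$, so $(g_i)$ and $(k_ig_i)$ can be taken
general simultaneously. Now apply Lemma 2 to both sides.
\end{proof}

\begin{cor}[Belkale]
Suppose that $c_1,\dots,c_s$ are central and $c_1\cdots c_s=1$. Then
$$
\langle X_{u_1},\dots,X_{u_s}\rangle_Z=
\langle X_{w_{c_1}u_1},\dots,X_{w_{c_s}u_s}\rangle_{Z'},
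\qquad Z'=Z-\sum_{i}u_i^{-1}x_{c_i}.
$$
\end{cor}

\begin{proof}
The sum lies in $Q^\vee$ because $c_1\cdots c_s=1$. By (\ref{prod}),
$$
w_c(w_{c'}u)=w_{cc'}u,\qquad u^{-1}x_{c'}+(w_{c'}u)^{-1}x_c=u^{-1}x_{cc'}.
$$
So the substitutions $((u_i),Z)\mapsto((w_{c_i}u_i),Z')$ form an action of the group of central
tuples with product $1$. This group is generated by the tuples with at most two entries
different from $1$. These preserve the invariant by Theorem 1, after renumbering the marked
points.
\end{proof}

\section{Reformulation}

Let $c$ be central and $v\in W$. Write $w=w_c$, $x=x_c$ and $d=x-v^{-1}x$. Equations
(\ref{prod}) and (\ref{inv}) give $ww_0w=w_0$ and $(w_0w)^{-1}x=x$. So for $u=w_0w$, Lemma 4
has $X_{wu}=G/P$ and $Z'=Z-d$, and Theorem 1 reads
$$
\langle X^w,X^v,X_r\rangle_Z=\langle G/P,X^{wv},X_r\rangle_{Z-d}\qquad(r\in W).
$$
Since $[G/P]$ is the unit of the small quantum cohomology ring, this is the Seidel product
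formula, in the form found in \cite{CMP}:
$$
[X^w]\star[X^v]=q^{d}\,[X^{wv}].
$$

Lemma 4 also applies to curve neighborhoods. Consider the stable maps in
$\overline M_{0,3}(G/P,Z)$ which send the first marked point to $X_u$ and the second to $X^v$.
Call this locus $N$, and let $\Gamma_Z(X_u,X^v)\subset G/P$ be its image under evaluation at the
third point.

\begin{cor}
With $Z'$ as in Lemma 4, $\Gamma_Z(X_u,X^v)=\dot w^{-1}\Gamma_{Z'}(X_{wu},X^{wv})$. In
particular, for every $e\in H_2(G/P,\ZZ)$,
$$
\Gamma_{d+e}(X_{w_0w},X^v)=\dot w^{-1}\,\Gamma_e(G/P,X^{wv}).
$$
\end{cor}

\begin{proof}
The space $\overline M_{0,3}(G/P,Z)$ is projective of pure dimension, and $M_Z$, with marked
points $0,\infty,1$, is a dense $G$-stable open subset \cite{FP}. As in Lemma 2, a pair of
general translates of $X_u$ and $X^v$ is carried to $(X_u,X^v)$ by one element of $G$. So by
Kleiman's theorem $N$ is empty or of pure dimension, and the maps in $N$ which lie outside
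$M_Z$, or send one of the first two marked points to a smaller cell, form a subset of smaller
dimension. Hence $M_Z(u,v)$ is dense in $N$, and $\Gamma_Z(X_u,X^v)$ is the closure of
$\{f(1):f\in M_Z(u,v)\}$. Now use Lemma 4 and $(\Phi f)(1)=\dot wf(1)$.
\end{proof}

The last identity is conjectured by Buch, Chaput and Perrin in \cite[equation (2)]{BCP}, and
proved there for $e=0$, for cominuscule $G/P$, and in type $A$. They also conjecture that the
evaluation map onto this variety is cohomologically trivial, which we do not address.

\end{document}
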